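# Analytic CMB bounds on indirect modulation below and above the kinematic threshold

Claude

*Autonomous unpublished manuscript*

**Abstract.** A light spectator field that gives mass to the inflaton's decay products modulates reheating. Karam et al. used this effect to bound the Higgs quartic coupling from below, assuming sudden decay and keeping only the patches where the decay is blocked. We remove both approximations. We show that the expansion responds to any time-dependent decay rate through a positive kernel that obeys an exact sum rule. This gives closed-form lower bounds on the power spectrum at CMB scales, valid to all orders in the fermion mass and for any number of spectator oscillations. Within the standard Boltzmann description of reheating, the benchmark bound $\lambda\gtrsim10^{-7}$ becomes $\lambda>2\times10^{-4}$, or $\lambda>10^{-4}$ with the decay width of the Standard Model with right-handed neutrinos. A second bound reaches into the region previously set aside as non-perturbative and allows for damping of the condensate after the decay begins.

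## 1 Introduction

Light scalar fields fluctuate during inflation, and their equilibrium correlators follow from the stochastic spectral expansion [1, 2]. If the inflaton decay rate depends on such a field, its fluctuations become curvature perturbations [3]. The dependence can arise through the masses of the decay products alone [4].

Karam et al. [5] called this *indirect modulation* and applied it to an equilibrium spectator with a quartic potential. For Yukawa couplings $y_\phi=1$ and $y_h=0.03$ they found $\lambda\gtrsim10^{-7}$. Their calculation treats the decay as instantaneous, omits the patches below the kinematic threshold, and requires reheating to finish within the first half oscillation of the spectator.

Later work has relaxed these assumptions in several ways.

- Ref. [6] solved the Boltzmann equations numerically for a spectator far from equilibrium.
- Litsa et al. [7, 8] showed numerically that modulation below the threshold is important and that non-Gaussianity tightens the limits. Their limits are nominally stronger than ours, but they identify one-point moments at the end of inflation with moments on CMB scales. We show that at their value $\lambda=10^{-2}$ the variance exceeds the power at the pivot scale by a factor of at least 550.
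- Refs. [9, 10] studied modulation by the Higgs boson in seesaw models in the sudden-decay approximation, which Ref. [11] had developed for a rolling modulus.
- Closest to our setting, Benaco et al. [12] combined numerical reheating with the spectral expansion to predict gravitational waves. They used a non-minimally coupled spectator, couplings of order 0.1 or larger, and a single unblocked decay rate.

Here we derive inequalities that hold for the exact solution of the reheating equations. To our knowledge, the properties of the response kernel and the resulting bounds, Eqs. (28) and (30), are new. They improve the limit of Ref. [5] on $\lambda$ by three orders of magnitude and apply where that calculation could not be used.

Sec. 2 collects what we need about spectator fields, and Sec. 3 derives the response kernel. We treat the Yukawa model in Sec. 4 and the Standard Model (SM) in Sec. 5. The constraints are given in Sec. 6 and their limitations in Sec. 7.

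## 2 Spectator fields

Consider $V=\lambda h^4/4$ in de Sitter space with Hubble rate $H_{\rm end}$, and define $x=\lambda^{1/4}h/H_{\rm end}$ and $\sigma=H_{\rm end}/2\pi$. The generator of the stochastic evolution per $e$-fold and the equilibrium distribution are [1]

$$L=\sqrt\lambda\left(\frac{\partial_x^2}{8\pi^2}-\frac{x^3}{3}\partial_x\right),\qquad P_{\rm eq}(x)=0.8835\,e^{-2\pi^2x^4/3}. \tag{1}$$

Equilibrium averages include $\langle|x|\rangle=0.30524$ and $\langle x^2\rangle=0.13176$.

The eigenfunctions obey $Le_n=-\ell_ne_n$ and $\langle e_me_n\rangle=\delta_{mn}$, with $\ell_n=\nu_n\sqrt\lambda$ and parity $(-1)^n$. From Eq. (3.10) and Table 2 of Ref. [2] we take

$$\nu_1=0.08892,\quad \nu_2=0.28938,\quad \nu_4=0.82895,\quad \mu:=\langle x^2e_2\rangle=0.13929. \tag{2}$$

Suppose the spectator contributes $F(\bar h)-\langle F\rangle$ to $\zeta$, where $\bar h$ is its value at the end of inflation and $F$ is even. Let $f_n=\langle Fe_n\rangle$. To leading order in the light-field expansion, the spectrum on a scale that exits $N_*$ $e$-folds before the end is [2]

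$$\mathcal P_\zeta^{(h)}=\sum_n2\ell_nf_n^2e^{-2\ell_nN_*}=\sigma^2\langle(\partial_hG)^2\rangle,\qquad G:=e^{N_*L}F. \tag{3}$$

The second form follows by integration by parts. The function $G(h)$ is the mean of $F$ given the field value $h$ at horizon exit.

Every term in the sum is non-negative, so

$$\mathcal P_\zeta^{(h)}\ge2\ell_2f_2^2e^{-2\ell_2N_*}. \tag{4}$$

For a second bound, note that ${\rm sgn}(h)[G(h)-G(0)]$ is continuous, has zero mean, and has the same squared derivative as $G$. Expanding it in eigenfunctions gives

$$\mathcal P_\zeta^{(h)}\ge2\ell_1\big\langle[G-G(0)]^2\big\rangle\ge2\ell_1\big[\langle F\rangle-G(0)\big]^2. \tag{5}$$

If $2\ell_2N_*\ge1$, Eq. (3) also implies $\mathcal P_\zeta^{(h)}\le2\ell_2e^{-2\ell_2N_*}\,{\rm Var}F$. For $\lambda=10^{-2}$ and $N_*=60$ the coefficient is below $1/550$, as stated in the introduction.

To use Eq. (4) we need three properties of $e_2$. It has two zeros $\pm x_0$ and is negative between them. Write $e_2=e_2^+-e_2^-$ for its positive and negative parts.

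First, the identity $\langle e_2Lx^2\rangle=-\ell_2\mu$ gives

$$\frac{\langle x^4e_2\rangle}{\mu}=\frac32\nu_2=:\bar x^2=0.43407. \tag{6}$$

Next, put $u=-e_2$ and $\alpha^2=8\pi^2\nu_2$. On $(0,x_0)$ we have $(P_{\rm eq}u')'=-\alpha^2P_{\rm eq}u<0$, so $u'<0$. For $0<x<\min(x_0,\pi/2\alpha)$ it follows that

$$(u'\cos\alpha x+\alpha u\sin\alpha x)'=\frac{8\pi^2}{3}x^3u'\cos\alpha x\le0. \tag{7}$$

The bracket vanishes at the origin, so $u/\cos\alpha x$ decreases. Hence $u$ vanishes no later than the cosine:

$$x_0^2\le\frac{\pi^2}{4\alpha^2}=\frac1{32\nu_2}<\frac{\bar x^2}{4}. \tag{8}$$

Finally, $e_2^-P_{\rm eq}/\cos\alpha x$ also decreases. The mean of $x^2$ with weight $e_2^-P_{\rm eq}$ is therefore at most its mean with weight $\cos\alpha x$ on $(0,\pi/2\alpha)$. Since $\langle e_2^-\rangle=\langle|e_2|\rangle/2\le1/2$,

$$\eta:=\frac{\langle x^2e_2^-\rangle}{\mu}\le\frac{\pi^2/4-2}{2\alpha^2\mu}<0.074. \tag{9}$$

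## 3 The $\delta N$ formalism for a time-dependent decay rate

We describe each super-horizon patch by the equations used in Refs. [6–8],

$$\dot\rho_\phi+3H\rho_\phi=-\Gamma\rho_\phi,\qquad\dot\rho_r+4H\rho_r=\Gamma\rho_\phi,\qquad3M_{\rm Pl}^2H^2=\rho_\phi+\rho_r, \tag{10}$$

with $\rho_r=0$ at $t_0=2/(3H_{\rm end})$. The spectator energy is negligible, so the spectator enters only through the function $\Gamma(t)\ge0$. We allow any bounded $\Gamma(t)$ that stays away from zero at late times. Time integrals run from $t_0$ to infinity unless other limits are shown.

Let $X(t)=\exp(-\int_{t_0}^t\Gamma\,dt')$ and $b=a^2$, normalised so that $b(t_0)=t_0^{4/3}$. Eq. (10) implies $\dot H+2H^2=\rho_\phi/6M_{\rm Pl}^2$, which is

$$\ddot b=\frac49\,X\,b^{-1/2}. \tag{11}$$

At late times $\dot b=2a^2H$ tends to a constant $\dot b_\infty$. The number of $e$-folds to a fixed final density is therefore $N=\frac12\ln\dot b_\infty+{\rm const}$.

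**The kernel.** Define $U=\ddot b/2b$, which falls exponentially at late times. Let $\chi$ solve $\ddot\chi+U\chi=0$ with $\chi\to1$ and $\dot\chi\to0$ at infinity. Any $v$ with $v(t_0)=\dot v(t_0)=0$ and at most linear growth then satisfies

$$\dot v(\infty)=\int\chi\,(\ddot v+Uv)\,dt. \tag{12}$$

Varying Eq. (11) gives $\delta\ddot b+U\delta b=\ddot b\,\delta\ln X$. Taking $v=\delta b$, we obtain the first variation about an arbitrary history:

$$\delta N=-\int K\,\delta\Gamma\,dt,\qquad K(t)=\int_t^\infty w\,dt',\qquad w=\frac{\chi\ddot b}{2\dot b_\infty}. \tag{13}$$

We need four properties of this kernel.

*Positivity.* Differentiating Eq. (11) gives $\dddot b+U\dot b=-\Gamma\ddot b$, and hence

$$\chi\ddot b-\dot\chi\dot b=\int_t^\infty\Gamma\chi\ddot b\,dt'.$$

If $\chi$ had a zero, then at its last zero the left side would be negative and the right side positive. Thus $\chi$, $w$ and $K$ are positive. Interpolating linearly between two histories shows that lowering $\Gamma(t)$ always increases $N$.

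*Monotonicity.* We have

$$\frac{d}{dt}(\dot\chi a-\chi\dot a)=-\chi a\,(2\dot H+3H^2)=\frac{\chi a\rho_r}{3M_{\rm Pl}^2}\ge0.$$

The bracket on the left vanishes at infinity, so it is never positive. Therefore $w/X\propto\chi/a$ is non-increasing.

*Normalisation.* Since $d(\chi\dot b-\dot\chi b)/dt=\frac32\chi\ddot b$, we find $1-3K=(\chi\dot b-\dot\chi b)/\dot b_\infty$. The function $\chi$ is concave, so $\chi\le1$ and $\dot\chi\ge0$. Monotonicity gives $\dot\chi\le H\chi$. Together these imply

$$\frac13\left(1-\frac{\dot b}{\dot b_\infty}\right)\le K\le\frac13. \tag{14}$$

*Sum rule.* The function $v=\frac43b-t\dot b$ and its derivative vanish at $t_0$. It obeys $\ddot v+Uv=t\Gamma\ddot b$ and $\dot v(\infty)=\dot b_\infty/3$. Eq. (12) then gives, for every history,

$$\int w\,\Gamma\,t\,dt=\frac16. \tag{15}$$

**Finite changes of the rate.** Define $F=N[\Gamma]-N[\Gamma_0]$, where $\Gamma_0$ is a constant rate, and assume

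$$\kappa:=1-2\Gamma_0t_0=1-\frac{4\Gamma_0}{3H_{\rm end}}>0.$$

For a constant rate, Eqs. (13) and (15) give

$$-\frac{dN}{d\ln\Gamma}=\frac16-\Gamma t_0K(t_0). \tag{16}$$

This reproduces the known coefficient $1/6$ for $\Gamma\ll H_{\rm end}$ [3, 13]. Integrating it and using positivity, we find for any constant $0<g\le1$

$$g\,\Gamma_0\le\Gamma(t)\le\Gamma_0\quad\Longrightarrow\quad0\le F\le-\frac16\ln g. \tag{17}$$

Next, let the rate jump from zero to $\Gamma_0$ at $t_d$, so that $dN/dt_d=\Gamma_0K(t_d)$. Monotonicity gives $K(t)\le K(t_d)e^{-\Gamma_0(t-t_d)}$ for $t>t_d$. The sum rule becomes

$$\frac16=\Gamma_0t_dK(t_d)+\Gamma_0\int_{t_d}^\infty K\,dt\le(1+\Gamma_0t_d)K(t_d).$$

Integrating over $t_d$ and using positivity, any history with $\Gamma=0$ before $t_d$ and $\Gamma\le\Gamma_0$ afterwards has

$$F\ge\frac16\ln\frac{1+\Gamma_0t_d}{1+\Gamma_0t_0}. \tag{18}$$

Lastly, suppose $\Gamma\le\Gamma_0(1-\Delta)$, where $\Delta(t)\in[0,1]$ decreases to zero. Interpolate with $\Gamma_s=\Gamma_0(1-s\Delta)$ for $0\le s\le1$. Because $\Gamma_s$ is non-decreasing in time, both factors in the integrand of

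$$\frac{K_s(t)}{X_s(t)}=\int_0^\infty\frac{X_s(t+\tau)}{X_s(t)}\,\frac{w_s}{X_s}(t+\tau)\,d\tau$$

are non-increasing in $t$. Two non-increasing functions have non-negative covariance in any measure. Applying this to $K_s/X_s$ and $\Delta$ in the measure $X_s\,dt$ gives

$$\frac{dN}{ds}=\Gamma_0\int K_s\Delta\,dt\ge\left(\Gamma_0\int K_s\,dt\right)\frac{\int X_s\Delta\,dt}{\int X_s\,dt}. \tag{19}$$

The first factor equals $\Gamma_0\int w_st\,dt-\Gamma_0t_0K_s(t_0)$, which is at least $\kappa/6$ by Eqs. (14) and (15).

The identity $\int\Gamma_sX_s\,dt=1$ turns the second factor into $D_s/(1+sD_s)$, where $D_s=\Gamma_0\int X_s\Delta\,dt\ge D_0$. Integrating over $s$ yields

$$F\ge\frac\kappa6\ln(1+D_0),\qquad D_0=\int\Gamma_0e^{-\Gamma_0(t-t_0)}\Delta(t)\,dt. \tag{20}$$

## 4 Indirect modulation

### 4.1 The Yukawa model

In the model of Ref. [5], a fermion couples to the inflaton and the spectator through $-\bar\Psi\Psi(y_\phi\phi+y_hh)$. The decay rate is

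$$\Gamma(h)=\Gamma_0\left(1-\frac{h^2}{h_{\rm kin}^2}\right)_+^{3/2},\qquad\Gamma_0=\frac{y_\phi^2m_\phi}{8\pi},\qquad h_{\rm kin}=\frac{m_\phi}{2y_h}, \tag{21}$$

where $(\cdot)_+$ denotes the positive part. For the first bound we use only

$$1-\frac{3h^2}{2h_{\rm kin}^2}\le\frac{\Gamma(h)}{\Gamma_0}\le\left(1-\frac{h^2}{h_{\rm kin}^2}\right)_+^{3/2}. \tag{22}$$

The spectator starts at rest at $\bar h$ and obeys $\ddot h+3H\dot h+\lambda h^3=0$. Each patch is characterised by

$$q=\frac{\bar h^2}{h_{\rm kin}^2},\qquad z=\frac{\sqrt\lambda\,|\bar h|}{\Gamma_0}.$$

The decay is initially blocked if $q>1$, and the spectator oscillates before the decay if $z\gg1$.

The spectator energy decreases, so $|h|\le|\bar h|$. Integrating $d(a^3\dot h)/dt=-\lambda a^3h^3$ then gives $|\dot h|\le\lambda|\bar h|^3(t-t_0)$. For any expansion history, therefore,

$$\bar h^2S(t)\le h^2(t)\le\bar h^2,\qquad S(t)=\left[1-\tfrac12\lambda\bar h^2(t-t_0)^2\right]_+^2. \tag{23}$$

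The upper estimate and Eq. (17) imply

$$F\le-\frac16\ln\left(1-\frac{3q}2\right)\le\frac{q}{4(1-3q/2)}\qquad(q<2/3). \tag{24}$$

For a lower bound, let $\varepsilon(q)=1-(1-q)_+^{3/2}$. This function is non-decreasing, concave and zero at the origin, so $\varepsilon(qS)\ge S\varepsilon(q)$. Eq. (20) thus applies with $\Delta=\varepsilon(q)S(t)$.

The area under $S$ is $T=8\sqrt2/(15\sqrt\lambda|\bar h|)$, so $\Gamma_0T>3/(4z)$. Since $\ln S$ is concave, $S$ crosses the equal-area exponential $e^{-(t-t_0)/T}$ once, from above. Replacing $S$ by that exponential lowers its integral against any decreasing weight. Hence $D_0\ge\varepsilon/(1+4z/3)$.

Bernoulli's inequality gives $\frac32q(1-\frac38q)_+\le\varepsilon\le\frac32q$. Together with $\ln(1+D_0)\ge D_0/(1+D_0/2)$, this yields

$$F\ge\frac\kappa4\,q\,\omega,\qquad\omega=\frac{(1-3q/8)_+}{1+4z/3+3q/4}, \tag{25}$$

in every patch.

### 4.2 Power spectrum from indirect modulation

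**Mostly unblocked patches.** Let $\bar q$, $\bar z$ and $\bar\omega$ denote the values at $x=\bar x$:

$$\bar q=1.736\,\frac{y_h^2H_{\rm end}^2}{\sqrt\lambda\,m_\phi^2},\qquad\bar z=0.6588\,\frac{\lambda^{1/4}H_{\rm end}}{\Gamma_0}. \tag{26}$$

Assume $\bar q<8/3$. We bound $f_2=\langle Fe_2^+\rangle-\langle Fe_2^-\rangle$ by using Eq. (25) in the first term and Eq. (24) in the second.

In the first term, $\omega$ is a product of two non-negative, decreasing, convex functions of $x^2$, so it is itself decreasing and convex. The weight $x^2e_2^+P_{\rm eq}$ has total mass $\mu(1+\eta)$. By Eqs. (6) and (8), its mean value of $x^2$ is at most $(\bar x^2+\eta x_0^2)/(1+\eta)\le\bar x^2$. Jensen's inequality then gives $\langle x^2\omega e_2^+\rangle\ge\mu(1+\eta)\bar\omega$.

In the second term, Eq. (8) gives $q\le\bar q/4$ throughout the support of $e_2^-$. Combining the two terms,

$$f_2\ge\frac{y_h^2H_{\rm end}^2}{\sqrt\lambda\,m_\phi^2}\,\mu\left[\kappa(1+\eta)\bar\omega-\frac{\eta}{1-3\bar q/8}\right]. \tag{27}$$

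The bracket decreases with $\eta$, so we may insert Eq. (9). Eq. (4) now gives our main result:

$$\boxed{\;\mathcal P_\zeta^{(h)}\ge\frac{0.0112}{\sqrt\lambda}\left(\frac{y_hH_{\rm end}}{m_\phi}\right)^4(B_+)^2\,e^{-2\nu_2\sqrt\lambda N_*}\;} \tag{28}$$

where

$$B=\frac{1.074\,\kappa\,(1-3\bar q/8)}{1+4\bar z/3+3\bar q/4}-\frac{0.074}{1-3\bar q/8}. \tag{29}$$

We have not expanded in $q$, $z$ or $F$.

**Mostly blocked patches.** For large $\bar q$ we use Eq. (5), with the rate (21). If $|\bar h|>2h_{\rm kin}$, Eq. (23) shows that the decay stays blocked at least until $t_d=t_0+1/(\sqrt\lambda|\bar h|)$. By Eq. (1), such patches have probability at least

$$p=\left(1-3.54\,\lambda^{1/4}h_{\rm kin}/H_{\rm end}\right)_+.$$

The bound (18) is decreasing and convex in $|\bar h|$, and the mean of $|\bar h|$ over these patches is at most $\langle|\bar h|\rangle/p$. Since $F\ge0$ elsewhere, Jensen's inequality gives

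$$\langle F\rangle\ge F_{\rm b}:=\frac p6\ln\left[1+\frac{3.27\,p\,\Gamma_0}{(1+\Gamma_0t_0)\lambda^{1/4}H_{\rm end}}\right].$$

To bound $G(0)$, assume $r:=h_{\rm kin}/(\sigma\sqrt{N_*})\ge5$. The drift in Eq. (1) points towards the origin. Starting from $h=0$, the final $|\bar h|$ is therefore stochastically smaller than the modulus of a Gaussian variable of variance $\sigma^2N_*$. There are two contributions.

- For $q\le2/3$, Eq. (17) gives $F\le-\frac14\ln(1-q)\le0.42\,q$. These patches contribute at most $0.42/r^2$.
- For $q>2/3$ we assume only that reheating finishes before nucleosynthesis, so that $F\lesssim\frac16\ln(H_{\rm end}/H_{\rm BBN})<16$. These patches contribute at most $16\,{\rm erfc}(r/\sqrt3)<0.02/r^2$.

Thus $G(0)\le1/(2r^2)$, and

$$\boxed{\;\mathcal P_\zeta^{(h)}\ge2\nu_1\sqrt\lambda\left(F_{\rm b}-\frac{N_*y_h^2H_{\rm end}^2}{2\pi^2m_\phi^2}\right)_+^2\;} \tag{30}$$

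This derivation uses the spectator equation of motion only until the first threshold crossing. Afterwards it needs just $|h|\le|\bar h|$ and the completion of reheating. It therefore allows any number of oscillations, and any later damping of the condensate.

### 4.3 Slow and fast decay

Two limits with $q\ll1$ can be solved explicitly. The results in this subsection hold to leading order in the stated small parameters.

**Slow decay.** For $z\gg1$ and $\sqrt\lambda|\bar h|\ll H_{\rm end}$, the spectator oscillates during matter domination. Then $h=\bar h\,\theta(\xi)$ with $\xi=\sqrt\lambda|\bar h|t$, where $\theta$ solves the Lane–Emden equation

$$\theta''+\frac2\xi\theta'+\theta^3=0,\qquad\theta(0)=1,\qquad\theta'(0)=0.$$

Its envelope falls as $\xi^{-2/3}$, so $I=\int_0^\infty\theta^2d\xi$ converges. From $|\theta|\le1$ we get $\theta\ge1-\xi^2/6$, and hence $I\ge8\sqrt6/15$.

The integral in Eq. (13) is dominated by $t\ll1/\Gamma_0$, where Eq. (14) gives $K\to1/3$. Therefore

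$$F\simeq\frac{I\,\Gamma_0}{2\sqrt\lambda\,h_{\rm kin}^2}\,|\bar h|=\frac{Iq}{2z}. \tag{31}$$

The sudden-decay approximation evaluates the rate only at $H=\Gamma_0$. It gives an oscillating term of order $qz^{-4/3}$ and so misses the leading term (31). Eq. (31) also predicts a third moment proportional to $\Gamma_0^3y_h^6$, close to the exponents 2.9 and 5.7 fitted in Ref. [8].

For the function $|x|$, the spectral coefficients $c_n$ obey $\sum_{n\ge2}c_n^2=0.03859$ and $\sum\nu_nc_n^2=1/(8\pi^2)$. Hence

$$c_2^2\ge\frac{0.03859\,\nu_4-1/(8\pi^2)}{\nu_4-\nu_2}=0.0358.$$

Using this in Eq. (4) for a lower bound, and $\ell_n\ge\ell_2$ in the exponent of Eq. (3) for an upper bound, gives

$$\mathcal P_\zeta^{(h)}\simeq C\left(\frac{I\,y_\phi^2y_h^2H_{\rm end}}{8\pi^2\sqrt\lambda\,m_\phi}\right)^2e^{-2\ell_2N_*},\qquad0.81\le C\le1. \tag{32}$$

**Fast decay.** For $z\ll1$ the spectator is frozen during reheating. Eqs. (14) and (16) give $F\simeq A\bar h^2$ with $\kappa\le Am_\phi^2/y_h^2\le1$.

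If also $\ell_2N_*\ll1$, the field in the observable universe is Gaussian around a mean value $h_0$. Then $\zeta$ contains $2Ah_0\delta h+A\delta h^2$, and Wick contraction gives a local bispectrum with

$$f_{\rm NL}\simeq\frac{20}{3}\frac{A^3\sigma^4}{\mathcal P_\zeta^2}\left[h_0^2+\sigma^2\ln(kR)\right]. \tag{33}$$

Here $\mathcal P_\zeta$ is the total spectrum, $R$ is the size of the observed region and $k$ is the smallest wavenumber in the bispectrum. The second term is the loop contribution of Ref. [14], to logarithmic accuracy.

## 5 Indirect modulation in the Standard Model

Following Ref. [5], we couple right-handed neutrinos to the inflaton through $Y_\phi$ and to the Higgs doublet through $Y_h$. Their Majorana mass is $M$ and their Dirac mass is $m_D=Y_hh/\sqrt2$.

Let $y_{ij}$ be the inflaton couplings to the Majorana mass eigenstates, and let $r_i=m_i/m_\phi$. Summing the open two-body channels at tree level gives

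$$\Gamma=\frac{m_\phi}{16\pi}\sum_{ij}\sqrt{(1-r_i^2-r_j^2)^2-4r_i^2r_j^2}\,\Big[|y_{ij}|^2(1-r_i^2-r_j^2)-2r_ir_j\,{\rm Re}\,y_{ij}^2\Big]. \tag{34}$$

In the one-generation Dirac limit of Ref. [5], the two states are degenerate, with $\sum|y_{ij}|^2=Y_\phi^2$ and $\sum y_{ij}^2=0$. Therefore

$$\Gamma=\frac{Y_\phi^2m_\phi}{16\pi}\left(1-\frac Q2\right)(1-Q)_+^{1/2},\qquad Q=\frac{4m_D^2}{m_\phi^2}. \tag{35}$$

This differs from Eq. (21) below the threshold, which was immaterial in Ref. [5] but matters here. For $Q\le1$, the inequality of arithmetic and geometric means gives

$$1-Q\le(1-Q/2)\sqrt{1-Q}\le(1-2Q/3)^{3/2}.$$

These are exactly the conditions (22). Eq. (28) therefore holds in the SM with

$$y_\phi=Y_\phi/\sqrt2,\qquad y_h=Y_h/\sqrt3. \tag{36}$$

Eq. (30) depends on the position of the threshold. It holds with $y_h=Y_h/\sqrt2$, since Eq. (35) lies between $\Gamma_0(1-Q)_+^{3/2}$ and $\Gamma_0$ and vanishes for $Q\ge1$.

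Below the threshold we can also drop the assumption $m_D\gg M$. For the full mass matrix $\mathcal M$, expanding Eq. (34) to second order gives

$$\frac{16\pi\Gamma}{m_\phi}\simeq{\rm tr}\,y^\dagger y-\frac{4\,{\rm tr}(y^\dagger y\,\mathcal M^\dagger\mathcal M)+2\,{\rm Re}\,{\rm tr}(y\mathcal M^\dagger y\mathcal M^\dagger)}{m_\phi^2}.$$

In the flavour basis, $y$ has entries only in the right-handed block. There $\mathcal M=M$ and $\mathcal M^\dagger\mathcal M=M^\dagger M+m_D^\dagger m_D$, so the last trace is independent of $h$. To leading order in $M/m_\phi$ and $m_D/m_\phi$, our sub-threshold results thus hold for any number of generations and any ratio $m_D/M$, with

$$y_\phi^2=\tfrac12{\rm tr}\,Y_\phi^\dagger Y_\phi,\qquad y_h^2=\frac{{\rm tr}(Y_\phi^\dagger Y_\phi\,Y_h^\dagger Y_h)}{3\,{\rm tr}\,Y_\phi^\dagger Y_\phi}. \tag{37}$$

## 6 Results

We adopt the choices of Ref. [5], $m_\phi=2H_{\rm end}$ and $N_*=60$. We also use its criterion that $\mathcal P_\zeta^{(h)}$ must not exceed the observed value $2.1\times10^{-9}$ [15]. All numbers below are direct evaluations of the closed formulas.

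**The quartic coupling.** For $y_\phi=1$ we have $\kappa=0.8939$, $\bar z=8.279\lambda^{1/4}$ and $\bar q=0.4341y_h^2/\sqrt\lambda$. Eq. (28) becomes

$$\mathcal P_\zeta^{(h)}\ge7.0\times10^{-4}\,y_h^4\,\lambda^{-1/2}(B_+)^2e^{-34.73\sqrt\lambda}. \tag{38}$$

The factor $B$ decreases with both $\bar q$ and $\bar z$. We therefore obtain a bound on a whole interval of $\lambda$ by evaluating $\bar q$ at its lower end and every other factor at its upper end.

Table 1 does this for the benchmark $y_h=0.03$. In the SM, the benchmark of Ref. [5] is $Y_h=0.03\sqrt2$, which by Eq. (36) corresponds to $y_h^2=6\times10^{-4}$.

| Range of $\lambda$ | $B$, Yukawa model | $\mathcal P_\zeta^{(h)}$, Yukawa model | $B$, SM | $\mathcal P_\zeta^{(h)}$, SM |
|---|---|---|---|---|
| $10^{-7}$ to $10^{-6}$ | 0.088 | $4.2\times10^{-9}$ | 0.230 | $1.2\times10^{-8}$ |
| $10^{-6}$ to $10^{-5}$ | 0.341 | $1.8\times10^{-8}$ | 0.394 | $1.1\times10^{-8}$ |
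| $10^{-5}$ to $10^{-4}$ | 0.339 | $4.6\times10^{-9}$ | 0.353 | $2.2\times10^{-9}$ |
| $10^{-4}$ to $2\times10^{-4}$ | 0.328 | $2.6\times10^{-9}$ | – | – |

*Table 1. Lower bounds valid throughout each interval.*

Every spectrum in the table exceeds the observed one. The benchmark limit $\lambda\gtrsim10^{-7}$ of Ref. [5] therefore becomes

$$\lambda>2\times10^{-4}\quad\text{(Yukawa model)},\qquad\lambda>10^{-4}\quad\text{(SM)}. \tag{39}$$

**The Yukawa coupling.** At fixed $\lambda$, the function $\bar qB$ is concave in $\bar q$. The values of $y_h$ excluded by Eq. (38) thus form an interval, and it suffices to check the endpoints in Table 2.

| $\lambda$ | $10^{-7}$ | $10^{-5}$ | $10^{-3}$ | $10^{-2}$ |
|---|---|---|---|---|
| Excluded $y_h$ | 0.007–0.022 | 0.015–0.071 | 0.05–0.22 | 0.17–0.40 |

*Table 2. Intervals excluded for $y_\phi=1$.*

At the lower endpoints fewer than one patch in $10^{34}$ is blocked, so blocking alone gives no constraint. The upper endpoints have $\bar q\simeq0.7$, where about one per cent of the patches are blocked and the regime of Ref. [5] begins.

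**The non-perturbative region.** Ref. [5] marks $y_h>1.26\,y_\phi^2$ as beyond its methods. For $\lambda=10^{-8}$ and $y_h=0.1$, this means $y_\phi<0.28$.

At these values and $y_\phi=0.11$, we have $r=8.1$, $p=0.646$ and $F_{\rm b}=0.0199$. Eq. (30) then gives $\mathcal P_\zeta^{(h)}>2.6\times10^{-9}$. Since $F_{\rm b}$ increases with $\Gamma_0$, larger $y_\phi$ is excluded as well.

For slow decay below the threshold, Eq. (32) gives the asymptotic constraint

$$y_\phi y_h\lesssim0.08\,\lambda^{1/4}e^{8.7\sqrt\lambda}. \tag{40}$$

**A single observable universe.** When $\ell_2N_*\ll1$, the ensemble spectrum averages over universes with very different $h_0$. Eq. (33) lets us constrain individual universes instead. For $y_\phi=1$, $\lambda\lesssim10^{-6}$ and $q\ll1$, it gives

$$f_{\rm NL}\gtrsim1.08\times10^{13}\,y_h^6\,(h_0/H_{\rm end})^2.$$

By Eq. (1), 95% of universes have $|h_0|>0.028H_{\rm end}\lambda^{-1/4}$. The Planck $2\sigma$ limit $f_{\rm NL}<9.3$ [16] is violated in these universes unless

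$$y_h\lesssim0.032\,\lambda^{1/12}. \tag{41}$$

At $\lambda=10^{-7}$ this is $y_h\lesssim0.0084$, close to the value in Table 2. The improvement is therefore not an artefact of ensemble averaging. Even at $h_0=0$, the loop term with $\ln(kR)\gtrsim1$ requires $y_h\lesssim0.018$, a limit that does not assume equilibrium.

## 7 Summary and outlook

We have shown that the response of the expansion to the inflaton decay rate is positive, monotonic and constrained by the sum rule (15). These properties are enough to bound the spectrum from indirect modulation without solving the reheating equations. Eq. (28) strengthens the benchmark limit on the quartic coupling by three orders of magnitude. Eq. (30) gives constraints when the decay does not finish within the first half oscillation.

The results inherit the assumptions of the model. The spectator is a minimally coupled real field in de Sitter equilibrium with constant $\lambda$. The inflaton decays at its tree-level vacuum rate, without preheating or Pauli blocking.

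The sub-threshold results, including Eq. (39), also use the spectator equation of motion without a plasma mass or resonant decay, as do Refs. [6, 8, 9, 12]. For the SM Higgs boson this is a substantial assumption [17, 18]. If the decay products destroy the condensate well before it starts to roll and before $t\sim1/\Gamma_0$, these limits weaken or disappear. Eq. (30) survives such damping, because the delay it measures accumulates before the decay begins.

Eq. (13) holds for any history $\Gamma(t)$. A future calculation of the condensate lifetime in the plasma could therefore be converted into a prediction for $\zeta$ by the same method.
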